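\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gt}{\mathfrak{t}}
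\newcommand{\dH}{\dot{H}^{\frac12}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[The index of a Schr\"odinger pencil]{The Hamiltonian--Krein index\\ of a Schr\"odinger pencil on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the instability index of
\[
-c^2y''+b^2y+V(x)y=-\I zy',\qquad x\in\R,
\]
for every real potential whose negative part is uniformly locally integrable. Let $H_V$ be the Schr\"odinger operator on the left-hand side. If the lower mean of $b^2+V$ is positive, the index equals the total multiplicity of the negative spectrum of $H_V$, with no correction term. Otherwise it is $0$ or $\infty$, and we determine which. For decaying potentials the eigenvalues are exactly $\pm2c\sqrt{\lambda}$, where $\lambda$ is an eigenvalue of $H_V$, and the associated operator in $\dH(\R)$ is similar to a Klein--Gordon generator.
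\end{abstract}

\maketitle

\section{Introduction}

Linearizing a Hamiltonian equation at a travelling wave typically produces a pencil $Lu=zJu$ with self-adjoint $L$ and $J$. The index theory of L.~S.~Pontryagin and M.~G.~Krein (see \cite{kp}) counts its unstable eigenvalues by the formula $\kappa_{\Ham}=\kappa_-(L)-\kappa_-(\bD)$. Here $\kappa_-$ is the total multiplicity of the negative spectrum and $\bD$ is a matrix built from $\ker(L)$. The formula does not locate the eigenvalues, and the signature of $\bD$ has to be found separately. We are concerned with the problem
\be\label{eq:sp}
-c^2y''+b^2y+V(x)y=zDy,\qquad D=-\I\frac{d}{dx},\quad x\in\R,
\ee
where $b,c>0$ and $V\in L^1_{\loc}(\R)$ is real. It governs the stability of waves for the short pulse and the generalized Bullough--Dodd equations. We write $H_V$ for the maximal operator in $L^2(\R)$ generated by the left-hand side.

M.~Stanislavova and A.~Stefanov \cite{ss} studied \eqref{eq:sp} when $\kappa_-(H_V)=1$. A.~Kostenko and N.~Nicolussi \cite{kn} assumed that
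\be\label{eq:decay}
\int_x^{x+1}|V(s)|\,ds\to0,\qquad |x|\to\infty,
\ee
and realized \eqref{eq:sp} as an operator $\cA=D^{-1}H_V$ in the homogeneous Sobolev space $\dH(\R)$. They proved that $\kappa_{\Ham}=\kappa_-(H_V)$ if $H_V$ has trivial kernel. If the kernel is spanned by $\psi_0$, they obtained
\[
\kappa_{\Ham}=\kappa_-(H_V)-\kappa_-(\bD_V),\qquad \bD_V=(H_V^{-1}\psi_0',\psi_0')_{L^2},
\]
provided that $\bD_V\ne0$. When the index is odd, they deduced the existence of one eigenvalue on the positive imaginary half-axis. Z.~Lin and C.~Zeng \cite[Section 11.4]{lz} proved an index formula for a wider class of operators $L$ with finite $\kappa_-(L)$, allowing a degenerate matrix $\bD$, and applied it to the instability of Bullough--Dodd waves.

We show that \eqref{eq:sp} can be solved completely, and without any decay of $V$. Put $V_\pm=\max(\pm V,0)$ and $M(w)=\sup_x\int_x^{x+1}|w(s)|\,ds$. Our standing assumption is
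\be\label{eq:hyp}
M(V_-)<\infty .
\ee
For such potentials the nonreal spectrum need not consist of eigenvalues, and the definition of the index has to take this into account.

\begin{definition}
The {\em spectrum} of \eqref{eq:sp} is the set of $z\in\C$ for which $H_V-zD\colon\dom(H_V)\to L^2(\R)$ is not bijective. If its part in the upper half-plane $\C_+$ consists of isolated eigenvalues, then $\kappa_{\C_+}$ is their total algebraic multiplicity; otherwise $\kappa_{\C_+}=\infty$. Let $\kappa^-_\R$ be the total number of nonpositive squares of $(H_Vy,y)_{L^2}$ on the root subspaces of the nonzero real eigenvalues. The {\em Hamiltonian--Krein index} is $\kappa_{\Ham}=\kappa_{\C_+}+\kappa_\R^-$, and \eqref{eq:sp} is {\em spectrally stable} if $\kappa_{\Ham}=0$.
\end{definition}

Under \eqref{eq:decay} this agrees with the definition in \cite{kn}. Set $\Sigma=\inf\sigma_{\ess}(H_V)$ and introduce the lower mean
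\[
m_-=\lim_{\ell\to\infty}\inf_{x\in\R}\frac1\ell\int_x^{x+\ell}(b^2+V(s))\,ds\in(-\infty,\infty].
\]
If $M(V)<\infty$, we also use the upper mean $m_+$, defined with $\sup$ in place of $\inf$, and the uniform Lyapunov exponent
\[
\gamma(\lambda)=\lim_{\ell\to\infty}\sup_{x\in\R}\frac1\ell\log\|\cM_\lambda(x+\ell,x)\|,\qquad\lambda\in\C.
\]
Here $\cM_\lambda(x,s)$ maps $(u(s),u'(s))$ to $(u(x),u'(x))$ for solutions of the equation $-c^2u''+(b^2+V)u=\lambda u$. All three limits exist by Fekete's lemma. Finally, consider the condition
\be\label{eq:R}
M(V)<\infty,\qquad m_+<0,\qquad \gamma(\lambda)=0\ \text{ for all }\lambda>0.
\ee

\begin{theorem}\label{th:main}
Let $V\in L^1_{\loc}(\R)$ be real and satisfy \eqref{eq:hyp}. Then $\kappa_\R^-=0$ and
\be\label{eq:index}
\kappa_{\Ham}=\begin{cases}\kappa_-(H_V),& \text{if } m_->0,\\ 0,&\text{if \eqref{eq:R} holds},\\ \infty,&\text{otherwise}.\end{cases}
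\ee
More precisely:
\begin{itemize}
\item[{\rm (i)}] Let $m_->0$ and $\Sigma\ge0$. Then $z$ belongs to the spectrum of \eqref{eq:sp} if and only if $z^2/4c^2\in\sigma(H_V)$, and the same holds for eigenvalues. Every eigenvalue $z\neq0$ is algebraically simple. Its eigenfunction is $\E^{\I zx/2c^2}\psi$, where $H_V\psi=(z^2/4c^2)\psi$.
\item[{\rm (ii)}] If \eqref{eq:R} holds, then the spectrum of \eqref{eq:sp} is real.
\item[{\rm (iii)}] In all other cases the spectrum has an accumulation point in $\C_+$.
\end{itemize}
\end{theorem}

Our second result identifies the operator $\cA$, whose definition is recalled in Section~\ref{sec:IV}, up to similarity.

\begin{theorem}\label{th:sim}
Let $M(V)<\infty$ and $\Sigma>0$. Then $m_->0$, and the operator $\cA$ in $\dH(\R)$ is similar to
\[
2c\begin{pmatrix}0&I\\ H_V&0\end{pmatrix}\quad\text{in } H^1(\R)\times L^2(\R).
\]
Moreover, if $\ker(H_V)$ is spanned by $\psi_0\ne0$, then $\bD_V=\|\psi_0\|_{L^2}^2/4c^2$.
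\end{theorem}

Condition \eqref{eq:decay} implies $M(V)<\infty$ and $m_\pm=\Sigma=b^2$. In the setting of \cite{kn} we therefore obtain the following.

\begin{corollary}\label{cor:decay}
Assume \eqref{eq:decay} and let $\lambda_1<\dots<\lambda_N$ be the negative eigenvalues of $H_V$. The unstable eigenvalues of \eqref{eq:sp} are exactly $\pm2\I c\sqrt{|\lambda_j|}$, $j=1,\dots,N$, and they are simple. In particular, $\kappa_{\Ham}=N$, and \eqref{eq:sp} is spectrally stable if and only if $H_V\ge0$.
\end{corollary}

\begin{remark}
Thus the case $\bD_V\le0$, which includes the stable case of \cite[Theorem 1.2(ii)]{kn}, never occurs, and the parity assumption in \cite[Theorem 1.2(iii)]{kn} is unnecessary. For periodic potentials, \eqref{eq:index} becomes a condition on $\sigma(H_V)$ alone (Corollary~\ref{cor:per}). Assumption \eqref{eq:hyp} cannot be replaced by semiboundedness of $H_V$ (Remark~\ref{rem:sharp}). Unlike \cite{ss,lz}, we treat Schr\"odinger operators only.
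\end{remark}

The starting point is the substitution $y=\E^{\I zx/2c^2}u$, which is not new. It goes back to A.~C.~Scott \cite{scott} for the sine-Gordon equation. It also gives the unstable modes of boosted Klein--Gordon solitons \cite{cmu,cma}, and it is the imaginary gauge transformation of \cite{hn}. As stressed in \cite{jmmp1,jmmp2} for periodic waves, it does not preserve the spectrum in general, and our task is to decide when it does. The link between nonreal spectrum and Lyapunov exponents is familiar from the Hatano--Nelson model (see, e.g., \cite{wwyz}), and the link between invertibility and exponential dichotomies is classical \cite{pal}. The similarity in Theorem~\ref{th:sim} is built from the trace of a Klein--Gordon solution on a light ray, in the spirit of L.~H\"ormander's treatment of the characteristic Cauchy problem \cite{hor}.

The paper is organized as follows. Section~\ref{sec:II} relates the means $m_\pm$ to the quadratic form and to the Lyapunov exponent of $H_V$. In Section~\ref{sec:III} we show that the Green function of \eqref{eq:sp} has one of two explicit forms and prove Theorem~\ref{th:main}. Section~\ref{sec:IV} contains the proof of Theorem~\ref{th:sim}. Some standard tools are stated in Appendix~\ref{app}.

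\section{The auxiliary Schr\"odinger operator}\label{sec:II}

We rescale $x$ and put $q(x)=b^2+V(cx)$ and $z=2ck$. This preserves $m_\pm$, $\Sigma$ and conditions \eqref{eq:hyp} and \eqref{eq:R}. The operator $H_V$ is unitarily equivalent to $H=-d^2/dx^2+q$, and \eqref{eq:sp} becomes $P(k)y=0$, where $P(k)=H-2kD$. On the level of differential expressions,
\be\label{eq:gauge}
P(k)=\E^{\I kx}(H-k^2)\E^{-\I kx}.
\ee
From now on $\cM_\lambda$ and $\gamma$ refer to $H$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product in $L^2(\R)$, and $k^*$ for the complex conjugate of $k$.

\subsection{The quadratic form}
For $y\in H^1(\R)$ and $\eps>0$ one has
\be\label{eq:kato}
\int_\R|w||y|^2dx\le M(w)\big(\eps\|y'\|^2+(1+\eps^{-1})\|y\|^2\big).
\ee
Since $M(q_-)<\infty$, the form $\gt[y]=\|y'\|^2+\int q|y|^2$ is closed and lower semibounded on the space $\gH_1\subseteq H^1(\R)$ with the norm $\|y\|_1^2=\|y\|_{H^1}^2+\int q_+|y|^2$. It is standard that $C_c^\infty(\R)$ is dense in $\gH_1$, that both endpoints are in the limit point case, and that $H$ is the operator associated with $\gt$. Fix $C_0$ with $H+C_0\ge1$. Then $\|y\|_1^2\asymp\gt[y]+C_0\|y\|^2$.

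Let $\gH_{-1}$ be the antidual of $\gH_1$, with the pairing $\langle\cdot,\cdot\rangle$ extending $(\cdot,\cdot)$. Bounded Lipschitz functions are multipliers on $\gH_{\pm1}$. The point masses $\delta_s$ are uniformly bounded in $\gH_{-1}$ and span a dense subspace. Hence a bounded operator $B\colon\gH_{-1}\to\gH_1$ is determined by its {\em kernel} $B(x,s)=(B\delta_s)(x)$, and $|B(x,s)|\le C\|B\|$.

We regard $P(k)$ as a bounded operator from $\gH_1$ to $\gH_{-1}$; its adjoint is $P(k^*)$. Observe that $P(k)y\in L^2(\R)$ forces $y\in\dom(H)$, and that $P(k)(H+C_0)^{-1}f-f\in L^2(\R)$ for all $f\in\gH_{-1}$. Hence this change of spaces affects neither the spectrum, which we denote by $\sigma(P)$, nor the root subspaces.

Recall that $\|y\|_{\dH}^2=\int|\xi||\hat y(\xi)|^2d\xi\le\|y\|\|y'\|$.

\begin{lemma}\label{lem:form}
The following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $m_->0$.
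\item[{\rm (b)}] There are $\eps>0$ and a real bounded Lipschitz function $\phi$ such that
\be\label{eq:phi}
\gt[y]+\int_\R\phi'|y|^2dx\ge\eps\|y\|_1^2,\qquad y\in\gH_1.
\ee
\item[{\rm (c)}] There are $\eps,C>0$ such that $\gt[y]+C\|y\|^2_{\dH}\ge\eps\|y\|_1^2$ for all $y\in\gH_1$.
\end{itemize}
Moreover, $m_-\ge\Sigma$. If $m_-=\Sigma=0$, then $\sigma(P)=\C$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Choose $\ell$ such that $\int_Iq\ge1$ for all intervals $I$ of length $\ell$. On $[n\ell,(n+1)\ell)$ put $\tilde q=\theta_nq_+-q_-$, where $\theta_n\in(0,1]$ makes the integral of $\tilde q$ over this interval equal to $1$. Then $\tilde q\le q$, $M(\tilde q)<\infty$, and $Q(x)=\int_0^x(\tilde q-1/\ell)$ is bounded. For $0<\delta\le1$ the function $\phi(x)=-\delta^{-1}\int_x^{x+\delta}Q$ is bounded and Lipschitz, and $|Q(x)+\phi(x)|\le\int_x^{x+\delta}|Q'|$. Therefore $M((Q+\phi)^2)\le C\delta$. Integrating by parts and using \eqref{eq:kato}, we get
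\begin{align*}
\gt[y]+\int\phi'|y|^2&\ge\|y'\|^2+\ell^{-1}\|y\|^2-2\|y'\|\,\|(Q+\phi)y\|\\
&\ge\big(\min(1,\ell^{-1})-C\sqrt\delta\big)\|y\|^2_{H^1}.
\end{align*}
Fix a small $\delta$. Since $\phi'$ is bounded and $\|y\|_1^2\asymp\gt[y]+C_0\|y\|^2$, \eqref{eq:phi} follows.

(b)$\Rightarrow$(c). Write $y=v+w$, where $\hat v$ is the restriction of $\hat y$ to $[-\eta,\eta]$. Then $\|v'\|\le\eta\|y\|$ and $\|w\|\le\eta^{-1/2}\|y\|_{\dH}$, so
\[
\Big|\int\phi'|y|^2\Big|\le2\eta\|\phi\|_\infty\|y\|^2+2\eta^{-1/2}\|\phi'\|_\infty\|y\|\|y\|_{\dH}.
\]
Now take $\eta$ small.

For the remaining claims we may assume $m_-<\infty$. Choose intervals $I_n$ of length $n$ with $n^{-1}\int_{I_n}q\to m_-$, and set $y_n(x)=n^{-1/2}\min\{1,\operatorname{dist}(x,\R\setminus I_n)\}$. Then $y_n\to0$ weakly in $L^2(\R)$ and, since $M(q_-)<\infty$,
\[
\|y_n\|\to1,\qquad\|y_n'\|\to0,\qquad\limsup_{n\to\infty}\gt[y_n]\le m_-.
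\]
This proves (c)$\Rightarrow$(a) and $m_-\ge\Sigma$. If $m_-=\Sigma=0$, then $|H|-H$ is compact in $L^2(\R)$, and hence $\langle|H|y_n,y_n\rangle\to0$. By the Cauchy--Schwarz inequality,
\be\label{eq:CS}
\||H|y\|_{-1}^2\le C\langle|H|y,y\rangle,\qquad y\in\gH_1.
\ee
Thus $P(k)y_n\to0$ in $\gH_{-1}$ for every $k\in\C$.
\end{proof}

\begin{remark}\label{rem:closed}
By the open mapping theorem, (c) holds exactly when $\gt$, with domain $\gH_1$, is closed and lower semibounded in $\dH(\R)$. Hence the construction of $\cA$ in \cite{kn} works if and only if $m_->0$.
\end{remark}

\begin{lemma}\label{lem:fred}
Let $m_->0$. Then $P(\I\kappa)$ is invertible for real $\kappa$ with $|\kappa|$ large, and the inverses are uniformly bounded. If in addition $\Sigma\ge0$, then $\sigma(P)$ has no accumulation point in $\C_+$.
\end{lemma}

\begin{proof}
We have $P(\I\kappa)y=Hy-2\kappa y'$, $\re(y',y)=0$ and $-2\re(y',\phi y)=\int\phi'|y|^2$. Hence, by \eqref{eq:phi},
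\[
\re\big\langle P(\I\kappa)y,(1+\phi/\kappa)y\big\rangle=\gt[y]+\int\phi'|y|^2+\kappa^{-1}\re\gt[y,\phi y]\ge\frac\eps2\|y\|_1^2
\]
for large $|\kappa|$. So $P(\I\kappa)$ and its adjoint $P(-\I\kappa)$ are uniformly bounded below.

Now let $\Sigma\ge0$ and $k\notin\R$. We claim that $|H|-2kD$ is bounded below. If not, there are $y_n$ with $\|y_n\|_1=1$ and $(|H|-2kD)y_n\to0$ in $\gH_{-1}$. Pairing with $y_n$ and separating real and imaginary parts gives $\langle|H|y_n,y_n\rangle\to0$. By \eqref{eq:CS}, $|H|y_n\to0$, and so $y_n'\to0$ in $\gH_{-1}$. Therefore $\int\phi'|y_n|^2=-2\re\langle y_n',\phi y_n\rangle\to0$. Since $\gt[y_n]\le\langle|H|y_n,y_n\rangle$, this contradicts \eqref{eq:phi}.

Applying the claim to $k$ and $k^*$, we see that $|H|-2kD$ is invertible. As $|H|-H$ is compact, $P(k)$ is Fredholm, and Theorem~\ref{th:AF} completes the proof.
\end{proof}

\subsection{The Lyapunov exponent}
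Let $S_\lambda(\cdot,s)$ be the solution of $-u''+qu=\lambda u$ with $u(s)=0$ and $u'(s)=1$.

\begin{lemma}\label{lem:ric}
Let $M(q)<\infty$. For all large $\kappa>0$ we have $S_{-\kappa^2}(x,s)>0$ for $x>s$, and $S_{-\kappa^2}(x,s)\ge c_\kappa>0$ for $1\le x-s\le2$. Moreover,
\be\label{eq:asymp}
\gamma(-\kappa^2)=\kappa+\frac{m_+}{2\kappa}+O(\kappa^{-2}),\qquad\kappa\to\infty.
\ee
\end{lemma}

\begin{proof}
Put $M=M(q)$. For large $\kappa$ the map $r\mapsto\int_0^\infty\E^{-2\kappa t}(q-r^2)(\cdot-t)\,dt$ is a contraction on the set of real functions with $\|r\|_\infty\le3M$. Its fixed point satisfies
\be\label{eq:ric}
r'+2\kappa r+r^2=q,\qquad M(r)\le(M+9M^2)/2\kappa.
\ee
Hence $u(x)=\exp\int_0^x(\kappa+r)$ solves $-u''+qu=-\kappa^2u$, and
\[
S_{-\kappa^2}(x,s)=u(x)u(s)\int_s^xu(t)^{-2}dt .
\]
For large $\kappa$ we have $\kappa/2\le u'/u\le2\kappa$. This gives the lower bounds, and it shows that $\|\cM_{-\kappa^2}(x,s)\|\asymp u(x)/u(s)$ for $x\ge s$, with constants independent of $x$ and $s$. Finally, $M(r^2)=O(1/\kappa)$, so integrating \eqref{eq:ric} yields
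\[
2\kappa\int_x^{x+\ell}r=\int_x^{x+\ell}q+O(1)+O(\ell/\kappa)
\]
uniformly in $x$ and $\ell\ge1$. This implies \eqref{eq:asymp}.
\end{proof}

The next lemma rests on the subharmonicity of Lyapunov exponents, cf.\ \cite{cs}.

\begin{lemma}\label{lem:sub}
Let $M(q)<\infty$ and put $h(k)=\gamma(k^2)-\im k$ for $k\in\C_+$. The following are equivalent:
\begin{itemize}
\item[{\rm (a)}] Condition \eqref{eq:R} holds.
\item[{\rm (b)}] $\gamma=0$ on $(0,\infty)$ and $h\not\equiv0$.
\item[{\rm (c)}] $h<0$ everywhere in $\C_+$.
\item[{\rm (d)}] $h<0$ almost everywhere in $\C_+$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $n$, the entire functions $\lambda\mapsto\cM_\lambda(x+2^n,x)$, $x\in\R$, have determinant $1$ and are locally uniformly bounded by Gronwall's inequality. Hence the functions $2^{-n}\sup_x\log\|\cM_\lambda(x+2^n,x)\|$ are nonnegative, continuous and subharmonic. They decrease to $\gamma$, so $\gamma\ge0$ is subharmonic in $\C$.

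If $-u''+qu=k^2u$ with $k\ne0$, then $a_\pm=u'\pm\I ku$ satisfy
\[
a_\pm'=\pm\I ka_\pm+q\,(a_+-a_-)/2\I k .
\]
Therefore $\gamma(k^2)\le|\im k|+M(q)/|k|$. Since $\gamma$ is also bounded near $0$, the subharmonic function $h$ is bounded above.

The implication (a)$\Rightarrow$(b) follows from \eqref{eq:asymp}. Under (b), upper semicontinuity gives $\limsup h\le0$ at every point of $\R\setminus\{0\}$, so (c) follows from Theorem~\ref{th:PL}. Clearly (c)$\Rightarrow$(d). Under (d) we have $\gamma(k^2)\le|\im k|$ for almost all $k\in\C$, and hence for all $k$, by the sub-mean value inequality on small discs. This gives (b).

It remains to show that (c) implies $m_+<0$. Choose $\delta>0$ such that the function $h(k)+\delta\log|(k+\I)/(k-\I)|$ is nonpositive on the circle $|k-\I|=1/2$. By Theorem~\ref{th:PL} it is nonpositive in the part of $\C_+$ outside this circle. Thus $h(\I\kappa)\le-2\delta/\kappa$ for large $\kappa$, and \eqref{eq:asymp} gives $m_+\le-4\delta$.
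\end{proof}

\section{The indefinite spectral problem}\label{sec:III}

\subsection{The real spectrum}

\begin{lemma}\label{lem:real}
A real $k$ belongs to $\sigma(P)$ if and only if $k^2\in\sigma(H)$, and the same holds for eigenvalues. A real eigenvalue $k\neq0$ is algebraically simple, and its eigenfunction $y$ satisfies $(Hy,y)>0$. In particular, $\kappa_\R^-=0$.
\end{lemma}

\begin{proof}
For real $k$, multiplication by $\E^{\I kx}$ is an automorphism of $\gH_{\pm1}$, so the first claim follows from \eqref{eq:gauge}. The eigenvalues of $H$ are simple, so we may take $y=\E^{\I kx}\psi$ with $\psi$ real. Then $(Dy,y)=k\|\psi\|^2$ and $(Hy,y)=2k^2\|\psi\|^2$. An equation $P(k)y_1=2Dy$ would give $2k\|\psi\|^2=\langle P(k)y_1,y\rangle=0$, which is impossible for $k\ne0$.
\end{proof}

\subsection{The Green function}
Let $\Omega=\C_+\setminus\sigma(P)$. Denote by $G_k(x,s)$ and $R_\lambda(x,s)$ the kernels of $P(k)^{-1}$ and $(H-\lambda)^{-1}$.

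\begin{lemma}\label{lem:alt}
If $k\in\Omega\setminus\I\R$, then one of the following identities holds for all $x,s\in\R$:
\begin{align}
G_k(x,s)&=\E^{\I k(x-s)}R_{k^2}(x,s),\label{eq:I}\\
G_k(x,s)&=-\E^{\I k(x-s)}S_{k^2}(x,s)\mathbf 1_{\{x>s\}}.\label{eq:II}
\end{align}
If $\sigma(P)$ has no accumulation point in $\C_+$, then either \eqref{eq:I} holds for all $k\in\Omega\setminus\I\R$, or \eqref{eq:II} holds for all $k\in\Omega$.
\end{lemma}

\begin{proof}
Since $k^2\notin\R$, the equation $-u''+qu=k^2u$ has a nontrivial solution $u_-$ that is square integrable near $-\infty$, unique up to a factor. By \eqref{eq:gauge}, the function $v_s(x)=\E^{-\I k(x-s)}G_k(x,s)$ solves $-v''+(q-k^2)v=\delta_s$. It is square integrable near $-\infty$ because $\im k>0$. Hence $v_s=R_{k^2}(\cdot,s)+\alpha(s)u_-$ for some $\alpha(s)\in\C$. If $\alpha\equiv0$, we get \eqref{eq:I}.

Otherwise, let $\chi$ be a smooth function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and put $y_-=\E^{\I kx}u_-$. The function $\chi\E^{\I kx}$ is bounded and Lipschitz, so $\chi\E^{\I kx}R_{k^2}(\cdot,s)\in\gH_1$. Taking $s$ with $\alpha(s)\neq0$, we conclude that $\chi y_-\in\gH_1$. Since $P(k)$ is injective, $(1-\chi)y_-\notin\gH_1$. But for every $s$, the function $G_k(\cdot,s)\in\gH_1$ is a multiple of $y_-$ on $(-\infty,s)$. It must therefore vanish there, and \eqref{eq:II} follows.

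If $\sigma(P)$ has no accumulation point in $\C_+$, then $\Omega$ is connected. The holomorphic function $g(k)=G_k(0,0)$ vanishes where \eqref{eq:II} holds. Where \eqref{eq:I} holds, $\im g(k)=\im(k^2)\|R_{k^2}(\cdot,0)\|^2\ne0$. So \eqref{eq:II} holds on $\Omega\setminus\I\R$ if $g\equiv0$, and otherwise \eqref{eq:I} holds there outside a discrete set. The claim follows by continuity in $k$.
\end{proof}

\begin{lemma}\label{lem:I}
Suppose that $\sigma(P)$ has no accumulation point in $\C_+$ and that \eqref{eq:I} holds on $\Omega\setminus\I\R$. Then $\Sigma\ge0$, $m_->0$ and $\sigma(P)=\{k\colon k^2\in\sigma(H)\}$. Identity \eqref{eq:I} holds for all $k\notin\sigma(P)$. Every nonreal $k_0\in\sigma(P)$ is an algebraically simple eigenvalue with eigenfunction $\E^{\I k_0x}\psi$, where $\psi\in\ker(H-k_0^2)$.
\end{lemma}

\begin{proof}
For $f\in C_c(\R)$ and $k\in\Omega\setminus\I\R$, identity \eqref{eq:I} gives
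\[
\big((H-k^2)^{-1}f,f\big)=\big(P(k)^{-1}\E^{\I kx}f,\E^{\I k^*x}f\big).
\]
The right-hand side is holomorphic in $\Omega$, and $k\mapsto k^2$ maps $\C_+$ conformally onto $\C\setminus[0,\infty)$. By Stone's formula and the density of $C_c(\R)$, we get $k^2\notin\sigma(H)$ for all $k\in\Omega$. So the negative spectrum of $H$ consists of isolated, and hence simple, eigenvalues. Thus $\Sigma\ge0$. Since $\Omega\neq\emptyset$, Lemma~\ref{lem:form} gives $m_->0$. Identity \eqref{eq:I} extends to all $k\notin\sigma(P)$ by continuity and by taking adjoints.

Let $k_0\in\sigma(P)$ be nonreal. The kernels of the Laurent coefficients of $P(k)^{-1}$ at $k_0$ are the Laurent coefficients of the right-hand side of \eqref{eq:I}. If $k_0^2\notin\sigma(H)$, the singularity is removable and $P(k_0)$ is invertible, a contradiction. Hence $k_0^2$ is an eigenvalue of $H$; let $\psi$ be a real normalized eigenfunction. Then $P(k)^{-1}$ has a simple pole at $k_0$, and its residue $B$ has the kernel
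\[
B(x,s)=-\frac1{2k_0}\E^{\I k_0(x-s)}\psi(x)\psi(s).
\]
In particular, $\ran(B)$ is spanned by $\E^{\I k_0x}\psi\in\gH_1$, and $P(k_0)B=0$, $BP(k_0)=0$.

If $P(k_0)y_0=0$, then $P(k)y_0=-2(k-k_0)Dy_0$, and hence $y_0=-2BDy_0$. So $\ker P(k_0)=\ran(B)$. If moreover $P(k_0)y_1=2Dy_0$, then $y_0=-BP(k_0)y_1=0$. Thus $k_0$ is algebraically simple. The real part of $\sigma(P)$ is described by Lemma~\ref{lem:real}.
\end{proof}

\begin{lemma}\label{lem:II}
If $\sigma(P)$ has no accumulation point in $\C_+$ and \eqref{eq:II} holds on $\Omega$, then \eqref{eq:R} holds. Conversely, \eqref{eq:R} implies $\sigma(P)\subseteq\R$.
\end{lemma}

\begin{proof}
We first show that $M(q)<\infty$. Take a large $\kappa$ with $\I\kappa\in\Omega$. Write $S=S_{-\kappa^2}$, and let $\tilde S$ be the corresponding solution for the potential $-q_-$. Then
\[
S(x,s)=\tilde S(x,s)+\int_s^x\tilde S(x,t)q_+(t)S(t,s)\,dt .
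\]
By Lemma~\ref{lem:ric} applied to $-q_-$, all terms of the Volterra series are nonnegative for $x\ge s$. So $S(x,s)\ge\tilde S(x,s)\ge c_\kappa$ for $1\le x-s\le2$. Hence, by \eqref{eq:II},
\[
c_\kappa^2\E^{-4\kappa}\int_{s+1}^{s+2}q_+\le\|P(\I\kappa)^{-1}\delta_s\|_1^2\le C,\qquad s\in\R .
\]
Thus $M(q)<\infty$ and $\gH_1=H^1(\R)$.

By \eqref{eq:gauge}, the inequality $h(k)<0$ is equivalent to the existence of $C,\delta>0$ such that
\be\label{eq:sink}
|y(x)|+|y'(x)|\le C\E^{-\delta(x-s)}\big(|y(s)|+|y'(s)|\big),\qquad x\ge s,
\ee
for all solutions of $-y''+qy=2kDy$. Let $k\in\Omega$ and let $y$ be such a solution. The functions $\E^{\I kx}S_{k^2}(\cdot,s)$, $s\in\R$, span the solution space, so \eqref{eq:II} shows that $F(s)=\|y\|^2_{H^1(s,\infty)}$ is finite. Put $\chi_s=\chi(\cdot-s)$, with $\chi$ as in Lemma~\ref{lem:alt}. Then $P(k)(\chi_sy)=-2\chi_s'y'-\chi_s''y+2\I k\chi_s'y$ is supported in $[s,s+1]$, and the invertibility of $P(k)$ gives
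\[
F(s+1)\le\|\chi_sy\|_{H^1}^2\le C_1\|y\|^2_{H^1(s,s+1)}=C_1\big(F(s)-F(s+1)\big),
\]
with $C_1$ independent of $s$ and $y$. It follows that
\[
F(s+n)\le\Big(\frac{C_1}{1+C_1}\Big)^n(1+C_1)\|y\|^2_{H^1(s,s+1)},\qquad n=0,1,2,\dots
\]
By Gronwall's inequality, $\|y\|_{H^1(s,s+1)}\asymp|y(t)|+|y'(t)|$ uniformly in $s$ and in $t\in[s,s+1]$. Hence \eqref{eq:sink} holds. So $h<0$ on $\Omega$, and Lemma~\ref{lem:sub} yields \eqref{eq:R}.

Conversely, assume \eqref{eq:R} and let $k\in\C_+$. Then \eqref{eq:sink} holds by Lemma~\ref{lem:sub}. Letting $s\to-\infty$ along a suitable sequence, we see that $P(k)$ is injective. For $f\in L^2(\R)$, the function
\[
y(x)=-\int_{-\infty}^x\E^{\I k(x-s)}S_{k^2}(x,s)f(s)\,ds
\]
belongs to $H^1(\R)$ by \eqref{eq:sink} and Young's inequality, and it solves $P(k)y=f$. Hence $k\notin\sigma(P)$ and, by taking adjoints, $k^*\notin\sigma(P)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
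Lemma~\ref{lem:real} gives $\kappa_\R^-=0$, and (ii) is contained in Lemma~\ref{lem:II}. If $\sigma(P)$ has no accumulation point in $\C_+$, then Lemmas~\ref{lem:alt}--\ref{lem:II} show that either $m_->0$ and $\Sigma\ge0$, or \eqref{eq:R} holds. This is (iii).

Let $m_->0$ and $\Sigma\ge0$. By Lemma~\ref{lem:fred} there is no accumulation point in $\C_+$. Condition \eqref{eq:R} fails because $m_->0$, so Lemma~\ref{lem:I} applies. Together with Lemma~\ref{lem:real}, it proves (i).

Finally, \eqref{eq:index} follows from (i)--(iii), since $\Sigma<0$ implies $\kappa_-(H_V)=\infty$.\qed

\begin{corollary}\label{cor:per}
Let $V$ be periodic and $b^2+V\not\equiv0$. Then \eqref{eq:sp} is spectrally stable if and only if
\[
\sigma(H_V)\subseteq[0,\infty)\qquad\text{or}\qquad\sigma(H_V)\supseteq[0,\infty).
\]
Otherwise $\kappa_{\Ham}=\infty$.
\end{corollary}

\begin{proof}
Both $m_\pm$ equal the mean $m$ of $q$. By Floquet theory, $\sigma(H)=\sigma_{\ess}(H)$ is the zero set of $\gamma$, and $\min\sigma(H)\le m$ with equality only for constant $q$. Hence $\kappa_{\Ham}\in\{0,\infty\}$ by \eqref{eq:index}, and stability implies one of the two inclusions.

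Conversely, if $H\ge0$, then $m>0$ and $\kappa_{\Ham}=0$. If $\sigma(H)$ contains $[0,\infty)$ and a point $-\kappa^2<0$, then $h(\I\kappa)=-\kappa\neq0$ for $\kappa>0$, and \eqref{eq:R} holds by Lemma~\ref{lem:sub}.
\end{proof}

\begin{remark}\label{rem:sharp}
Formula \eqref{eq:index} fails for general semibounded $H_V$. Take $c=1$ and $V=p'$, where $p(x)=a\sin(x^2)$ and $\mu^2:=a^2/2-b^2>0$. Then $m_-=b^2>0$, and $H$ is associated with the closed semibounded form $\|y'-py\|^2+\int(b^2-p^2)|y|^2$ on $H^1(\R)$. The test functions $\exp(\int_0^xp)\,y_n$, with $y_n$ as in Lemma~\ref{lem:form} and $I_n=[n,2n]$, give $\Sigma\le-\mu^2$. So $\kappa_-(H)=\infty$.

In the variables $(u,u'-pu)$, the equation $Hu=k^2u$ is a first order system with bounded coefficients. Under translation to $\pm\infty$ its matrix converges weakly:
\[
\begin{pmatrix}p&1\\ b^2-p^2-k^2&-p\end{pmatrix}\rightharpoonup\begin{pmatrix}0&1\\-\mu^2-k^2&0\end{pmatrix}.
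\]
Hence the transfer matrices over intervals of any fixed length converge as well. Since $|\im\sqrt{k^2+\mu^2}|<\im k$ for $k\in\C_+$, estimate \eqref{eq:sink} holds with $y'-py$ in place of $y'$. The arguments in Lemmas~\ref{lem:real} and \ref{lem:II} now give $\kappa_{\Ham}=0$.
\end{remark}

\section{The similarity problem}\label{sec:IV}

Throughout this section $M(q)<\infty$ and $\Sigma>0$. Then $\gH_{\pm1}=H^{\pm1}(\R)$, we have $m_->0$ by Lemma~\ref{lem:form}, and the conclusions of Lemma~\ref{lem:I} hold. Let $-\kappa_1^2,\dots,-\kappa_N^2$, with $\kappa_j>0$, be the negative eigenvalues of $H$, and let $\psi_1,\dots,\psi_N$ be real normalized eigenfunctions. Let $\psi_0$ be a real normalized element of $\ker(H)$, or $\psi_0=0$ if this kernel is trivial. Denote by $\Pi$ the spectral projection of $H$ for $(0,\infty)$, and by $R_+$ the inverse of $H$ on $\ran(\Pi)$, extended by zero.

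\subsection{Two auxiliary lemmas}

\begin{lemma}\label{lem:zero}
The functions $\E^{\pm\kappa_jx}\psi_j$, $x\psi_0$ and $x^2\psi_0$ belong to $\gH_1$. Moreover, $(H^{-1}\psi_0',\psi_0')=\frac14\|\psi_0\|^2$.
\end{lemma}

\begin{proof}
The functions $\E^{\pm\kappa_jx}\psi_j$ are eigenfunctions of $P$. Let $\psi_0\neq0$. Then $0$ is an isolated point of $\sigma(P)$, and near it
\[
G_k(x,s)=\E^{\I k(x-s)}\big(-k^{-2}\psi_0(x)\psi_0(s)+\tilde R_{k^2}(x,s)\big),
\]
where $\tilde R_\lambda\colon\gH_{-1}\to\gH_1$ is holomorphic at $\lambda=0$. The coefficients of $k^{-1}$ and $k^0$ are $-\I(x-s)\psi_0(x)\psi_0(s)$ and $\frac12(x-s)^2\psi_0(x)\psi_0(s)+\tilde R_0(x,s)$. Both belong to $\gH_1$ as functions of $x$, whence $x\psi_0,x^2\psi_0\in\gH_1$. Finally, $H(x\psi_0)=-2\psi_0'$ and $(\psi_0,\psi_0')=0$, so
\[
(H^{-1}\psi_0',\psi_0')=-\tfrac12(x\psi_0,\psi_0')=\tfrac14\|\psi_0\|^2.\qedhere
\]
\end{proof}

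The next lemma is a form of the finite speed of propagation. Consider the entire function $F_t(\lambda)=(1-\cos t\sqrt\lambda)/\lambda$. On $\sigma(H)$ we have $|F_t(\lambda)|\le C\E^{C|t|}/(1+|\lambda|)$. Hence $F_t(H)\colon\gH_{-1}\to\gH_1$ is bounded and strongly continuous in $t$.

\begin{lemma}\label{lem:speed}
$F_t(H)(x,s)=0$ whenever $|t|\le|x-s|$.
\end{lemma}

\begin{proof}
Let $a=|x-s|$. For large $\mu>0$,
\[
\int_0^\infty\E^{-\mu t}F_t(H)(x,s)\,dt=\mu^{-1}R_{-\mu^2}(x,s)=\mu^{-1}\E^{\pm\mu(x-s)}G_{\pm\I\mu}(x,s).
\]
By Lemma~\ref{lem:fred}, this is $O(\E^{-\mu a})$ as $\mu\to\infty$. The integral over $(a,\infty)$ is also $O(\E^{-\mu a})$. Since $F_t$ is even in $t$ and $F_0=0$, the claim follows from Lemma~\ref{lem:lap} and continuity in $t$.
\end{proof}

\subsection{The trace on a light ray}
In $\cE=\gH_1\times L^2(\R)$ consider the operator $\bA(f,g)=(g,Hf)$ with domain $\dom(H)\times\gH_1$. The operator $\I\bA$ generates a strongly continuous group. For $\Phi=(f,g)\in\cE$, the first component of $\E^{\I t\bA}\Phi$ is
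\[
U(t,\cdot)=\cos(t\sqrt H)f+\I\,\frac{\sin(t\sqrt H)}{\sqrt H}\,g .
\]
The function $U$ is continuous on $\R^2$ and solves $U_{tt}-U_{xx}+qU=0$ in the sense of distributions. We define
\[
(T\Phi)(x)=U(x,x),\qquad x\in\R.
\]

\begin{lemma}\label{lem:T}
The map $T$ is an isomorphism of $\cE$ onto $\gH_1$, and
\be\label{eq:inter}
P(k)T(\bA-k)^{-1}=2DT,\qquad k^2\notin\sigma(H).
\ee
\end{lemma}

\begin{proof}
{\em Boundedness.} The space $\cE$ is the direct sum of $\cE_+=\Pi\gH_1\times\Pi L^2(\R)$ and the finite dimensional space spanned by all $(\psi_j,0)$ and $(0,\psi_j)$. The map $T$ sends the latter onto the span of the functions
\be\label{eq:list}
\E^{\pm\kappa_jx}\psi_j\quad(1\le j\le N),\qquad\psi_0,\qquad x\psi_0,
\ee
which lie in $\gH_1$. On $\cE_+$ we use the equivalent norm $\|(f,g)\|_+^2=\gt[f]+\|g\|^2$, in which $\E^{\I t\bA}$ is unitary. Since $f(x)=\gt[f,R_+\delta_x]$ for $f\in\Pi\gH_1$, we have
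\be\label{eq:repr}
(T\Phi)(x)=(\Phi,\Psi_x)_+,\qquad\Psi_x:=\E^{-\I x\bA}(R_+\delta_x,0),\qquad\Phi\in\cE_+.
\ee
Put $K(x,s)=(\Psi_s,\Psi_x)_+$. This is the value at $(x,s)$ of the kernel of $\cos(t\sqrt H)R_+$ with $t=x-s$. Split $F_t(H)$ according to the positive, negative and zero parts of the spectrum, and apply Lemma~\ref{lem:speed} with $t=x-s$. We obtain
\be\label{eq:K}
\begin{split}
K(x,s)=R_+(x,s)&+\sum_{j=1}^N\frac{\cosh(\kappa_j(x-s))-1}{\kappa_j^2}\psi_j(x)\psi_j(s)\\
&+\frac{(x-s)^2}2\psi_0(x)\psi_0(s).
\end{split}
\ee
By Lemma~\ref{lem:zero}, this is the kernel of a bounded symmetric operator $K\colon\gH_{-1}\to\gH_1$, and $K-R_+$ has finite rank.

For a finite sum $\xi=\sum c_n\delta_{x_n}$ put $Z\xi=\sum c_n\Psi_{x_n}$. Then $\|Z\xi\|_+^2=\langle\xi,K\xi\rangle\le C\|\xi\|_{-1}^2$. So $Z$ extends to a bounded operator from $\gH_{-1}$ to $\cE_+$. By \eqref{eq:repr}, the restriction of $T$ to $\cE_+$ is the adjoint of $Z$. Hence $T\colon\cE\to\gH_1$ is bounded and $TZ=K$.

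{\em Surjectivity.} The operator $K$ is Fredholm because $R_+$ is. Thus $\ran(T)\supseteq\ran(K)$ is closed. Let $\xi\in\gH_{-1}$ annihilate $\ran(T)$. Then $K\xi=0$, and $\xi$ annihilates the functions \eqref{eq:list}. Hence \eqref{eq:K} gives
\[
0=K\xi=R_+\xi-\sum_{j=1}^N\kappa_j^{-2}\langle\xi,\psi_j\rangle\psi_j+\tfrac12\langle\xi,x^2\psi_0\rangle\psi_0 .
\]
The summands are orthogonal in $L^2(\R)$, so $\Pi\xi=0$ and $\langle\xi,\psi_j\rangle=0$ for $j\ge1$. Since also $\langle\xi,\psi_0\rangle=0$, we get $\xi=0$.

{\em Proof of \eqref{eq:inter}.} For $\Phi\in\cE$ put
\be\label{eq:Y}
Y(\tau,x)=U(\tau+x,x)=(T\E^{\I\tau\bA}\Phi)(x).
\ee
The equation for $U$ becomes $-Y_{xx}+qY=-2Y_{\tau x}$. If $\Phi\in\dom(\bA)$, then $Y\in C^1(\R;\gH_1)$, so this identity holds in $\gH_{-1}$ for every $\tau$. At $\tau=0$ it reads $HT\Phi=2DT\bA\Phi$, which implies \eqref{eq:inter}.

{\em Injectivity.} If $k^2\notin\sigma(H)$, then $P(k)$ is injective. By \eqref{eq:inter}, the closed subspace $\ker(T)$ is therefore invariant under the resolvent of $\bA$, and hence under the group $\E^{\I\tau\bA}$. For $\Phi\in\ker(T)$, \eqref{eq:Y} now gives $U\equiv0$, that is, $\Phi=0$.
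\end{proof}

\subsection{Proof of Theorem \ref{th:sim}}
By Remark~\ref{rem:closed}, the form $\gt$ defines a self-adjoint operator $\cL$ in $\dH(\R)$. Following \cite{kn}, we set $\cA=\operatorname{sgn}(D)\cL$. Thus, for $w\in\dH(\R)$, the relation $\cA y=w$ means that $y\in\gH_1$ and $Hy=Dw$ in $\gH_{-1}$. Fix $k$ with $k^2\notin\sigma(H)$. Then
\be\label{eq:resA}
(\tfrac12\cA-k)^{-1}w=2P(k)^{-1}Dw,\qquad w\in\dH(\R).
\ee
We pass from $\gH_1$ to $\dH(\R)$ by interpolation, a familiar device in the study of the critical point at infinity (cf.\ \cite{cur}).

On the Fourier side, $\gH_1$ and $\dH(\R)$ are $L^2$ spaces with the weights $1+\xi^2$ and $|\xi|$. Let $X$ be the space corresponding to the weight $\xi^2/(1+\xi^2)$. Then $D\colon X\to\gH_{-1}$ is an isomorphism, and $[\gH_1,X]_{1/2}=\dH(\R)$ by Theorem~\ref{th:SW}.

Next, let $\cE'=L^2(\R)\times\gH_{-1}$. The operator $\bA-k$ extends to an isomorphism of $\cE$ onto $\cE'$. Let $\Lambda$ act as $(H+C_0)^{1/4}$ in each component. By the spectral theorem and Theorem~\ref{th:SW}, $\Lambda$ is an isomorphism of $\cE$ onto $[\cE,\cE']_{1/2}$.

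By Lemma~\ref{lem:T},
\[
\tilde T=(2D)^{-1}P(k)T(\bA-k)^{-1}\colon\cE'\to X
\]
is an isomorphism that extends the isomorphism $T\colon\cE\to\gH_1$. Interpolating $\tilde T$ and its inverse, we find that $W=\tilde T\Lambda$ is an isomorphism of $\cE$ onto $\dH(\R)$. Since $\Lambda$ commutes with $(\bA-k)^{-1}$, \eqref{eq:resA} gives
\[
(\tfrac12\cA-k)^{-1}W=T(\bA-k)^{-1}\Lambda=W(\bA-k)^{-1}.
\]
Hence $\cA=2W\bA W^{-1}$. Returning to the original variable multiplies $\cA$ by $c$. The formula for $\bD_V$ follows from Lemma~\ref{lem:zero}, where now $H_V(x\psi_0)=-2c^2\psi_0'$.\qed

\medskip
Diagonalizing $\bA$ on $\cE_+$ and on the finite dimensional complement gives the complete spectral picture.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:sim}, let $H_V^+$ be the part of $H_V$ in its spectral subspace for $(0,\infty)$. Then $\cA$ is similar to the orthogonal sum of $2c(H_V^+)^{1/2}$, $-2c(H_V^+)^{1/2}$, the diagonal matrix with entries $\pm2\I c\kappa_j$, $1\le j\le N$, and, if $\ker(H_V)\ne\{0\}$, one nilpotent Jordan block of size two. In particular, with $E=\min\sigma(H_V)$,
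\[
\|\E^{\I t\cA}\|\asymp\begin{cases}\E^{2c\sqrt{|E|}\,|t|},&E<0,\\1+|t|,&E=0,\\1,&E>0,\end{cases}\qquad t\in\R.
\]
\end{corollary}

\appendix

\section{Tools from complex analysis and operator theory}\label{app}

The first statement combines the extended and the strong maximum principles, see \cite[Chapters 2 and 3]{ran}.

\begin{theorem}\label{th:PL}
Let $h$ be subharmonic and bounded above in a domain $\mathcal O\subseteq\C_+$. Suppose that $\limsup h\le0$ at all but finitely many boundary points of $\mathcal O$ in the Riemann sphere. Then either $h<0$ in $\mathcal O$ or $h\equiv0$.
\end{theorem}

For the analytic Fredholm theorem we refer to \cite[Section XI.8]{ggk}.

\begin{theorem}\label{th:AF}
Let $P$ be a holomorphic family of Fredholm operators on a domain $\mathcal O\subseteq\C$, invertible at one point. Then the set where $P$ is not invertible has no accumulation point in $\mathcal O$.
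\end{theorem}

Complex interpolation of weighted spaces is described in \cite[Chapters 4 and 5]{bl}.

\begin{theorem}[Stein--Weiss]\label{th:SW}
For a $\sigma$-finite measure $\nu$ and weights $w_0,w_1$ that are positive almost everywhere,
\[
[L^2(w_0\,d\nu),L^2(w_1\,d\nu)]_{1/2}=L^2(\sqrt{w_0w_1}\,d\nu).
\]
\end{theorem}

The last fact is well known (see, e.g., \cite[Appendix 2]{sim}); we recall its short proof.

\begin{lemma}\label{lem:lap}
If $f\in L^1(0,a)$ and $\int_0^a\E^{-\mu t}f(t)\,dt=O(\E^{-\mu a})$ as $\mu\to+\infty$, then $f=0$.
\end{lemma}

\begin{proof}
The entire function $\int_0^a\E^{\mu(a-t)}f(t)\,dt$ is of exponential type. It is bounded for $\re\mu\le0$ and on the positive half-axis. By the Phragm\'en--Lindel\"of theorem in the two right quadrants it is bounded in $\C$, and hence constant. It tends to $0$ as $\mu\to-\infty$, so it vanishes identically, and $f=0$.
\end{proof}

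\end{document}
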